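# Stable Duopolies at Every Traffic Level in Constant Sum Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coalition formation game of Singhal, Kavitha and Nair, in which Erlang-B service providers pool their servers and compete for a market of fixed size. Its stable duopolies have so far been characterised only in the light and heavy traffic limits. We characterise them at every market size. The key result, previously suggested by numerical evidence, is that the per-server payoff of a coalition is a single-peaked function of its capacity. It follows that a duopoly is stable exactly when its larger coalition cannot raise its per-server payoff by expelling its smallest member. With $N$ servers, the market size beyond which all duopolies are stable, however the servers are owned, is $N(N-5)/2+O(1)$. In large markets we locate the peak and find a jump at critical load. We also prove that the random merge-and-split dynamics terminate, without the assumption required earlier.

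**Keywords:** Coalition formation game, Partition form game, Erlang-B queueing system, Wardrop equilibrium

## 1 Introduction

A large loss system uses its servers more efficiently than a small one. When customers choose providers by quality of service, a coalition therefore gains market share by growing. However, the market is finite, and each new member must be paid out of it. The size of a stable coalition is set by the balance between these two effects.

Singhal [1, Chapter 4], in joint work with Kavitha and Nair [2, 3], modelled this as a constant sum partition form game. Their main finding is that when coalitions may merge or split, the stable arrangements are duopolies, apart from one exceptional case of monopoly. They determine which duopolies are stable when the market size $\Lambda$ is sufficiently small or sufficiently large, with unspecified thresholds. For other $\Lambda$ they give sufficient conditions. They also suggest, with numerical support, that the per-server payoff peaks at an intermediate capacity [1, Section 4.5]. This paper treats the whole range of $\Lambda$.

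### Our contributions

(i) The per-server payoff has exactly one peak, for every total capacity and every market size (Theorem 1).

(ii) A single comparison decides whether a duopoly is a stable partition. A second comparison identifies duopolies that no payoff vector can stabilise (Theorem 2).

(iii) We give an explicit, asymptotically exact bound on the peak in overloaded markets. We also find the optimal threshold in the heavy traffic theorem of [1], up to an additive constant (Theorem 3).

(iv) In large markets, away from critical load, stability is governed by a load threshold. With small providers, the dominant coalition of a stable duopoly can hold any fixed fraction of the capacity in overload. Below critical load, every fixed fraction between $(2+\sqrt2)/4\approx 0.854$ and $1$ is unstable (Theorem 4).

(v) The convergence theorem of [1] holds without its Assumption A.1, which can fail (Theorem 5).

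### Related Literature

*Resource pooling and partition form games:* Pooling games in which each provider has its own customers are reviewed in [4]. The competitive model, the stability notions and the dynamics studied here all come from [1, 2, 3]. We know of no later characterisation at intermediate loads.

*Properties of the Erlang-B formula:* We use the extension to real capacities in [5]. Economies of scale are classical [6]. Convexity at fixed utilisation is studied in [7], and bounds on the inverse formula in [8]. One of our two curvature estimates applies Prékopa's theorem [9] to a perspective function, a device known from the varentropy bound for log-concave densities (see [10]). The other has the opposite sign, and we derive it by a Cramér–Rao type argument.

## 2 Model and Preliminaries

### 2.1 System model

There are $n\ge2$ providers, and provider $i$ owns $N_i\ge 1$ identical servers. Write $N_C=\sum_{i\in C}N_i$, and let $N$ be the total number of servers. Jobs have unit mean size and arrive as a Poisson process of rate $\Lambda>0$.

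A coalition with $m$ servers and offered load $a$ blocks a job with probability $1/R(m,a)$, where
$$R(m,a)=a\int_0^\infty(1+t)^me^{-at}\,dt=\int_0^\infty\Big(1+\frac ua\Big)^me^{-u}\,du. \tag{1}$$
For integer $m$ this equals $\sum_{j=0}^m m(m-1)\cdots(m-j+1)a^{-j}$, the reciprocal of the Erlang-B formula. We use (1) for all real $m>0$. The function $R$ is smooth, and it decreases strictly from $\infty$ to $1$ as $a$ increases.

### 2.2 User behavior: Wardrop equilibrium

Given a partition $\mathcal P$ of the providers, the loads $\lambda_C^{\mathcal P}$, $C\in\mathcal P$, are the unique positive numbers that sum to $\Lambda$ and equalise the blocking probabilities.

For real $k\in(0,N)$, define $x(k)$ and the *per-server payoff* $\Psi(k)$ by
$$R(k,x(k))=R(N-k,\Lambda-x(k)),\qquad \Psi(k)=x(k)/k. \tag{2}$$
Set $\Psi(0)=0$. The pessimistic worth of a coalition $Q$ is $\underline\lambda_Q=\min_{\mathcal P\ni Q}\lambda_Q^{\mathcal P}$. We use two facts from [1], whose short proofs are recalled in Appendix A.

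**(E1)** $\Psi(k)-\Lambda/N$ has the sign of $k-N/2$.

**(E2)** For a proper coalition $Q$, we have $\underline\lambda_Q=N_Q\Psi(N_Q)$. The minimum is attained only when all outsiders form one coalition.

### 2.3 Restricted blocking and stability

A *configuration* $(\mathcal P,\Phi)$ consists of a partition and nonnegative payoffs with $\sum_{i\in C}\phi_i=\lambda_C^{\mathcal P}$ for each $C\in\mathcal P$. The proportional payoff vector $\Phi_p$ gives $N_i\lambda_C^{\mathcal P}/N_C$ to each $i\in C$.

There are two blocking rules. Under both, a union $Q$ of coalitions of $\mathcal P$ blocks if $\underline\lambda_Q>\sum_{i\in Q}\phi_i$. They differ for a split $Q\subsetneq C\in\mathcal P$.

**RB-PA rule (perfect assessment):** $Q$ blocks if $\underline\lambda_Q>\sum_{i\in Q}\phi_i$.

**RB-IA rule (imperfect assessment):** $Q$ blocks if
$$\underline\lambda_Q>\frac{N_Q}{N_C}\lambda_C^{\mathcal P}\quad\text{and}\quad\lambda_Q^{\hat{\mathcal P}}>\sum_{i\in Q}\phi_i, \tag{3}$$
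where $\hat{\mathcal P}$ is obtained by replacing $C$ with $Q$ and $C\setminus Q$.

A configuration is *stable* if nothing blocks it. A *stable partition* is one whose configurations are all stable under RB-IA.

For a duopoly $\mathcal P=\{C_1,C_2\}$, we always write
$$k=N_{C_1}\ge N_{C_2},\qquad s=\min_{i\in C_1}N_i,\qquad \bar s=\max_{i\in C_1}N_i.$$

## 3 Stable Duopolies: Arbitrary Traffic

Our main result describes the shape of $\Psi$ (proof in Appendix A).

**Theorem 1 [Single peak].** *For every $N$ and $\Lambda>0$, there is a real number $k^*\in(N/2,N)$ such that $\Psi'>0$ on $(0,k^*)$ and $\Psi'<0$ on $(k^*,N)$.*

This gives the characterisation (proof in Appendix A).

**Theorem 2 [Stable duopolies].** *Consider any $\Lambda>0$ and any duopoly $\mathcal P$.*

*(i) The following are equivalent:*

- *$\mathcal P$ is a stable partition under RB-IA;*
- *$(\mathcal P,\Phi_p)$ is stable under RB-PA;*
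- *$\Psi(k-s)\le\Psi(k)$.*

*In particular, all three hold if $k\le k^*$.*

*(ii) If $\Psi(k-\bar s)>\Psi(k)$, then no configuration involving $\mathcal P$ is stable under either rule. In particular, this is the case if $k-\bar s\ge k^*$.*

**Remarks:** (i) Given $N$ and $\Lambda$, whether a duopoly is a stable partition depends only on $k$ and $s$.

(ii) If the members of $C_1$ have equal capacities, the two parts are complementary. Under RB-IA, either every payoff vector is stable or none is.

## 4 Stable Duopolies: Overloaded and Large Markets

### 4.1 Overloaded markets

The heavy traffic theorem of [1] says that all duopolies are stable once $\Lambda$ is large enough. The next result gives an explicit condition for each $\Lambda>N$, and determines how large is enough (proof in Appendix B).

**Theorem 3 [Overload].**

*(i) If $\Lambda>N$, then*
$$N-k^*<\frac{N\sqrt\Lambda}{\Lambda-N}.$$
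*Hence every duopoly whose smaller coalition has at least $N\sqrt\Lambda/(\Lambda-N)$ servers is a stable partition. The ratio of the two sides tends to $1$ if $N\to\infty$ and $\Lambda/N\to\rho\in(1,\infty)$.*

*(ii) If $N\ge5$ and $\Lambda\ge N(N-2)/2$, then every duopoly is a stable partition.*

*(iii) For all sufficiently large $N$, there is a number*
$$\bar\Lambda_N=\frac{N(N-5)}2+O(1)$$
*such that every duopoly of every market with $N$ servers is a stable partition if and only if $\Lambda\ge\bar\Lambda_N$.*

### 4.2 Large markets

Put $J(x)=x-1-\log x$ and $g(\kappa)=\kappa+\sqrt{\kappa(1-\kappa)}$. For $0<\rho<1$, let $q_*\in(0,\rho)$ and $p_*\in(\rho,1)$ be the unique solutions of
$$\frac{q_*\log q_*}{q_*-1}=\rho,\qquad J(p_*)=\Big(\frac1{q_*}-1\Big)(p_*-\rho). \tag{4}$$
Define $\kappa^*(\rho)=(\rho-q_*)/(p_*-q_*)$. Also set $\kappa^*(0)=1/2$, and $\kappa^*(\rho)=1$ for $\rho>1$. We then have the following (proof in Appendix C).

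**Theorem 4 [Load thresholds].** *Let $N\to\infty$ and $\Lambda/N\to\rho\in[0,\infty]$, with $\rho\ne1$.*

*(i) We have $k^*/N\to\kappa^*(\rho)$. On $(0,1)$ the function $\kappa^*$ is strictly increasing, with limits $1/2$ and $(2+\sqrt2)/4$ at the endpoints.*

*(ii) For $1/2<\kappa_1<\kappa_2<1$, there is a threshold $\rho_c=\rho_c(\kappa_1,\kappa_2)\in(0,1]$ with the following property. Duopolies with $(k-s)/N\to\kappa_1$ and $k/N\to\kappa_2$ are eventually stable partitions if $\rho>\rho_c$, and eventually not if $\rho<\rho_c$. Moreover, $\rho_c<1$ if and only if $g(\kappa_2)>g(\kappa_1)$.*

*(iii) Suppose $\max_iN_i=o(N)$ and $k/N\to\kappa$. If $\kappa<\kappa^*(\rho)$, the duopolies are eventually stable partitions. If $\kappa>\kappa^*(\rho)$, they eventually admit no stable payoff vector under either rule.*

**Remark:** Solving (4) gives $\kappa^*\approx0.70,\ 0.79,\ 0.84$ at $\rho=0.1,\ 0.5,\ 0.9$. As the load crosses $1$, the largest sustainable capacity share jumps from about $0.854$ to $1$.

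## 5 Dynamic coalition formation game

We consider the RB-IA dynamics of [1, Section 4.6]. While the configuration is unstable, a blocking coalition is chosen uniformly at random and carries out its merger or split. Payoffs are then reassigned so that its members gain strictly. The reassignment may otherwise be arbitrary and may depend on the history. Let $T$ be the number of moves made.

In [1], convergence is proved under Assumption A.1. It requires that a coalition containing no coalition of maximal per-server payoff has a higher per-server payoff than each of its proper subsets.

This can fail. Take capacities $(3,2,2,2,2,2)$ and let $\Lambda\to0$. Then $\Psi(k)\sim\Lambda/k$ for $k>N/2$ [1, Section 4.5]. The maximising coalitions have seven servers, so they all contain the first provider. The coalition of the other five providers contains none of them, and yet $\Psi(8)>\Psi(10)$.

The assumption is not needed (proof in Appendix C).

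**Theorem 5 [Convergence].** *For all capacities, market sizes and initial configurations, the RB-IA dynamics reach a stable configuration almost surely. With $M=2n-3$, we have $\Pr(T>jM)\le(1-2^{-nM})^j$ for all $j\ge1$.*

## 6 Summary

We showed that the per-server payoff is single-peaked, and used this to characterise the stable duopolies at every traffic level. We located the peak in overloaded and in large markets, and removed the hypothesis from the convergence theorem.

### Future Directions

The experiments in [1, Section 4.7] indicate that the set of stable duopolies grows with $\Lambda$. Theorem 4 proves this in the large-market limit away from $\rho=1$. We have not proved it for every finite market. By Theorem 2, it would suffice to show that $\Psi(k)-\Psi(k-s)$ stays nonnegative, as $\Lambda$ increases, once it is nonnegative.

## Appendix A: Proofs for Sections 2 and 3

Let $h=\log R$. At a point $(m,a)$, expectations refer to the probability density proportional to $(1+t)^me^{-at}$ on $t>0$. Put
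$$z=\frac t{1+t},\qquad L=\log(1+t),\qquad S=at-mz.$$
For the smooth functions $\varphi$ used below, integration by parts gives $E[\varphi S]=E[\varphi+t\varphi']$. Hence
$$ES=1,\qquad \operatorname{Cov}(\varphi,S)=E[t\varphi'(t)]. \tag{5}$$
Differentiating (1) and using $ES=1$, we get
$$h_m=EL,\qquad h_a=\frac1a-Et=-\frac maEz. \tag{6}$$

**Lemma 1.** *Fix $\psi>0$ and let $D=\partial_m+\psi\,\partial_a$. At any point $(m,a)$:*

*(i) if $\psi m\le a$, then $Dh>0$;*

*(ii) if $\psi m=a$, then $D^2h\le0$;*

*(iii) if $Dh\le0$, then $D^2h>0$.*

**Proof:** (i) By (6), $Dh=EL-(\psi m/a)Ez$. Now use $L=-\log(1-z)>z$.

(ii) The function $(m,u)\mapsto m\log(1+u/(\psi m))$ is the perspective of a concave function, so it is jointly concave. Thus, with $a=\psi m$, the second integrand in (1) is jointly log-concave in $(m,u)$. Prékopa's theorem [9] states that integrating out a variable preserves log-concavity. Hence $m\mapsto h(m,\psi m)$ is concave.

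(iii) Let $W=\psi t-L$. The first integral in (1) gives
$$D^2h=\operatorname{Var}W-\psi^2/a^2.$$
By (5),
$$\operatorname{Var}S=E[at-mz(1-z)]=1+mE[z^2],$$
$$\operatorname{Cov}(W,S)=E[\psi t-z]=\frac\psi a\Big(1+mEz-\frac a\psi Ez\Big).$$

Comparing power series shows that $L\ge z/(1-z/2)$. The Cauchy–Schwarz inequality then gives
$$(Ez)^2\le E\Big[\frac z{1-z/2}\Big]\,E\big[z(1-z/2)\big]\le EL\,\Big(Ez-\tfrac12E[z^2]\Big).$$
The hypothesis $Dh\le0$ says that $a/\psi\le mEz/EL$. Therefore $(a/\psi)Ez\le m(Ez-\frac12E[z^2])$, and so
$$\operatorname{Cov}(W,S)\ge\frac\psi a\Big(1+\frac m2E[z^2]\Big).$$
A second use of Cauchy–Schwarz yields
$$\operatorname{Var}W\ge\frac{\psi^2}{a^2}\cdot\frac{(1+\frac m2E[z^2])^2}{1+mE[z^2]}>\frac{\psi^2}{a^2}.\qquad\blacksquare$$

**Proof of (E1) and (E2):** By Lemma 1(i), $h(m,\psi m)$ increases strictly in $m$. So at a common blocking probability, a larger system has a strictly larger load per server. This proves (E1).

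It also shows that merged outsiders take strictly more load at a given blocking probability than they do separately. Their merger therefore lowers the equilibrium blocking probability, and with it the load of $Q$. This proves (E2). $\blacksquare$

**Proof of Theorem 1:** Define
$$G(k,\psi)=h(k,\psi k)-h(N-k,\Lambda-\psi k).$$
Then $G(k,\Psi(k))=0$, and $G_\psi<0$ by (6). So $\Psi$ is smooth and $\Psi'$ has the sign of $G_k$. At a critical point of $\Psi$, the second derivative $\Psi''$ has the sign of $G_{kk}$.

Take $\psi=\Psi(k)$, $A_1=(k,\psi k)$ and $A_2=(N-k,\Lambda-\psi k)$. Then
$$G_k=Dh(A_1)+Dh(A_2),\qquad G_{kk}=D^2h(A_1)-D^2h(A_2). \tag{7}$$
Lemma 1(i) and (ii) give $Dh(A_1)>0$ and $D^2h(A_1)\le0$.

At a critical point we must therefore have $Dh(A_2)<0$. Lemma 1(iii) then gives $D^2h(A_2)>0$, so $\Psi''<0$. Thus every critical point is a strict local maximum. There is at most one, since two would have a local minimum between them.

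For $k\le N/2$, (E1) gives $\psi(N-k)\le\Lambda-\psi k$. Hence $Dh(A_2)>0$ and $\Psi'(k)>0$.

For $k>N/2$, we have $\Lambda/N<\Psi(k)<\Lambda/k$. So $\Psi$ tends to $\Lambda/N$ at both ends of $(N/2,N)$ and exceeds this value inside. Its maximum on that interval is the required $k^*$. $\blacksquare$

**Proof of Theorem 2:** Theorem 1 implies
$$\Psi(k_2)>\min\{\Psi(k_1),\Psi(k_3)\}\quad\text{whenever }0<k_1<k_2<k_3<N. \tag{8}$$
The merger of $C_1$ and $C_2$ never blocks, because the total payoff is $\Lambda$. By (E2), the first condition in (3) for a split $Q\subsetneq C$ reads
$$\Psi(N_Q)>\Psi(N_C). \tag{9}$$

(i) Under $\Phi_p$, inequality (9) is also the RB-PA blocking condition. Since $\lambda_Q^{\hat{\mathcal P}}\ge\underline\lambda_Q$, it implies the second condition in (3) for $\Phi_p$. So each of the first two statements is equivalent to the absence of a split satisfying (9).

No split of $C_2$ satisfies (9), because $\Psi$ increases on $(0,N/2]$.

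If $\Psi(k-s)>\Psi(k)$, then removing a smallest member of $C_1$ gives a split satisfying (9).

Suppose instead that $\Psi(k-s)\le\Psi(k)$. Every $Q\subsetneq C_1$ has $N_Q\le k-s$. By (8), $\Psi(N_Q)\le\Psi(k-s)\le\Psi(k)$, so (9) fails.

(ii) Given any $\Phi$, some $i\in C_1$ has $\phi_i\ge N_i\Psi(k)$. Let $Q=C_1\setminus\{i\}$. Since $k-\bar s\le N_Q<k$, the hypothesis and (8) give $\Psi(N_Q)>\Psi(k)$. Therefore
$$\lambda_Q^{\hat{\mathcal P}}\ge\underline\lambda_Q>N_Q\Psi(k)\ge\sum_{j\in Q}\phi_j,$$
and $Q$ blocks under both rules. $\blacksquare$

## Appendix B: Proof of Theorem 3

We now take the capacity $m$ and the blocking probability $B=e^r$, $r<0$, as independent variables. The load $a=a(m,r)$ is defined by $h(m,a)=-r$. Put
$$v=1-B,\qquad b=\frac Bv,\qquad K=\frac v{B^2}=\frac{1+b}{b^2},\qquad I=m-va.$$
For integer $m$, the quantity $I$ is the mean number of idle servers.

Integrating the derivative of the density in Appendix A gives $m(1-Ez)-a=-aB$. Thus $I=mEz\in(0,m)$. By (6),
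$$\partial_ra=\frac aI,\qquad\partial_ma=\frac{a\,EL}I,\qquad\partial_rI=(m-I)\Big(b-\frac1I\Big). \tag{10}$$
We also have $\partial_rb=b(1+b)$.

**Lemma 2.** *Let $\delta=1-bI$. Then $0\le\delta\le K/m$ and $\partial_mI\le K/(bm^2)$.*

**Proof:** We use the following observation three times. If $F(r)\to0$ as $r\uparrow0$, and $F'>0$ wherever $F>0$, then $F\le0$.

Write $\jmath=\partial_mI=1-(m-I)EL/I$. As $r\uparrow0$ we have $a\to\infty$. Dominated convergence gives $aEz\to1$ and $aEL\to1$. Hence $\delta$, $\jmath$ and $K$ all tend to $0$.

By (10),
$$\partial_r\delta=\frac{b^2m\delta}{1-\delta}+\delta-(1+b),\qquad\text{with }\delta<1.$$
This is negative when $\delta<0$ and positive when $\delta>K/m$. Also, $K$ decreases in $r$. Taking $F=-\delta$ and then $F=\delta-K/m$ proves the first claim.

Differentiating the last equation of (10) in $m$ gives
$$\partial_r\jmath=\jmath\Big(\frac m{I^2}-b\Big)-\frac\delta I,\qquad\text{where }\frac m{I^2}>\frac1I\ge b.$$
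Let $\hat\jmath=K/(bm^2)$, so that $\partial_r\hat\jmath=-(3+2b)\hat\jmath$. By the first claim, $\hat\jmath\,m/I^2\ge K/(mI)\ge\delta/I$. So wherever $\jmath>\hat\jmath$, we have $\partial_r\jmath\ge-b\hat\jmath>\partial_r\hat\jmath$. Taking $F=\jmath-\hat\jmath$ finishes the proof. $\blacksquare$

**Proof of part (i):** Let $m=N\sqrt\Lambda/(\Lambda-N)$. Since $k^*>N/2$, we may assume $m<N/2$. Put $k=N-m$ and $\psi=\Psi(k)$, and work at the blocking probability of this equilibrium.

We have $v\Lambda=N-I(k)-I(m)<N$. Thus $K<N\Lambda/(\Lambda-N)^2=m^2/N$, and
$$m^2(k-K)\ge NK(k-K)=K(k^2+km-NK)\ge Kk^2.$$
Lemma 2 now gives
$$\partial_mI(m)\le\frac K{bm^2}\le\frac{1-K/k}{bk}\le\frac{I(k)}k.$$
The left side equals $1-v\,\partial_ma(m)$, and the right side equals $1-v\psi$. Hence $\partial_ma(m)\ge\psi$.

By (6) and (10), $Dh(A_2)=(I/a)(\partial_ma-\psi)\ge0$. Then (7) gives $\Psi'(k)>0$, so $k<k^*$. The stability statement follows from Theorem 2.

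For the asymptotic claim, let $\Lambda/N\to\rho\in(1,\infty)$. Fix $\mu>0$, take integers $m\sim\mu\sqrt N$, and put $k=N-m$. Since $B>1-N/\Lambda$, both $I(m)$ and $I(k)$ are bounded by Lemma 2. Hence $B=1-N/\Lambda+O(1/N)$.

In the smaller system, the probability of $j$ idle servers is proportional to $m(m-1)\cdots(m-j+1)a^{-j}$. Its variance is $-a\,\partial_aI=(m-I)\delta(m)$, by (10). As $m/a\to1/\rho$, dominated convergence shows that this variance tends to that of the geometric law with ratio $1/\rho$. So
$$m\,\delta(m)\to K_\infty:=\rho/(\rho-1)^2.$$
From $va=m-I$ we obtain
$$N\Psi(k)-\Lambda=\frac1B\Big[1-\delta(m)-\frac mk\big(1-\delta(k)\big)\Big].$$
Since $\delta(k)=O(1/N)$, it follows that
$$\sqrt N\Big[\Big(1-\frac N\Lambda\Big)\big(N\Psi(k)-\Lambda\big)-1\Big]\to-\frac{K_\infty}\mu-\mu.$$
The limit has the unique maximiser $\mu=\sqrt{K_\infty}$. Comparing it with values of $\mu$ on either side and using Theorem 1 gives $(N-k^*)/\sqrt N\to\sqrt\rho/(\rho-1)$, as required. $\blacksquare$

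**Proof of part (ii):** By Theorems 1 and 2, all duopolies are stable if
$$\Psi(N-2)\le\Psi(N-1). \tag{11}$$
When each provider owns one server, (11) is also necessary.

Let $\psi=\Psi(N-1)$ and $w=1/\psi$. For integer $k$,
$$R(k,\psi k)=1+wU_k(w),\qquad U_k(w)=\sum_{j=0}^{k-1}w^j\prod_{i=1}^j\Big(1-\frac ik\Big).$$
Since $R(1,y)=1+1/y$, the single outside server has load $y=\psi/U_{N-1}$. Therefore
$$\Lambda=\frac{N-1+1/U_{N-1}(w)}w, \tag{12}$$
which is strictly decreasing in $w$.

Condition (11) is equivalent to $R(N-2,\psi(N-2))\le R(2,\psi+y)$. Put $X=U_{N-1}/(1+U_{N-1})$, so that $\psi+y=1/(wX)$. Then (11) becomes
$$U_{N-2}\le2X+2wX^2. \tag{13}$$

Write $k=N-2$, $U=U_k$ and $\alpha=1-1/k$. Since $U_{N-1}\ge U$, it suffices to prove (13) with $U/(1+U)$ in place of $X$. That inequality simplifies to $U-1/U\le2w$.

If $\Lambda\ge N(N-2)/2$, then $w<2/k$ by (E1). Using $U\le1/(1-\alpha w)$, we get
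$$U-\frac1U\le2\alpha w+\frac{\alpha^2w^2}{1-\alpha w}.$$
The right side is at most $2w$ exactly when $w(k-1/k)\le2$, which holds. $\blacksquare$

**Proof of part (iii):** Let $f_N(w)=(U_{N-2}-2X-2wX^2)/w$, extended smoothly to $w=0$. Then (11) is equivalent to $f_N(w)\le0$.

For every $j\ge0$, the coefficient of $w^j$ in $U_k$ differs from $1$ by at most $j(j+1)/(2k)$. So on $[0,4/5]$, the function $U_k-1/(1-w)$ and each of its derivatives are $O(1/k)$. Consequently $f_N-f=O(1/N)$ in $C^3[0,4/5]$, where
$$f(w)=\frac w{(1-w)(2-w)^2}=\frac w4+\frac{w^2}2+O(w^3).$$
For large $N$, it follows that $f_N'$ is bounded below by a positive constant on $[0,4/5]$.

For $w\ge4/5$, we have $f_N(w)>(U_{N-2}-2-2w)/w$. This lower bound increases in $w$. It is positive at $w=4/5$ for large $N$, because $U_{N-2}(4/5)\to5$.

Expanding at zero gives
$$f_N(0)=-\frac N{2(N-1)(N-2)},\qquad f_N'(0)=\frac14-\frac3{2N}+O(N^{-2}),\qquad f_N''(0)=1+O(N^{-1}).$$
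So $f_N$ has exactly one positive zero $w_N$, and $w_N=O(1/N)$. Taylor's formula then gives
$$w_N=\frac2N+\frac{10}{N^2}+O(N^{-3}).$$
By (12), the corresponding market size is $N/w_N+O(1)=N(N-5)/2+O(1)$. $\blacksquare$

## Appendix C: Rest of the proofs

**Proof of Theorem 4:** Part (iii) follows from part (i) and Theorem 2. We prove (i) and (ii) together.

*Step 1: The cases $\rho>1$ and $\rho=0$.* For $\rho>1$, Theorem 3(i) gives $k^*/N\to1$. The duopolies in (ii) are then eventually stable.

For $\rho=0$, take integers $k$ with $k/N\to\kappa\in(1/2,1)$, and fix $\epsilon\in(0,1)$. The bounds $m!\,a^{-m}\le R(m,a)\le e^am!\,a^{-m}$ give
$$h(k,(1-\epsilon)\Lambda)-h(N-k,\epsilon\Lambda)=(2k-N)\log(N/\Lambda)+O(N).$$
This is eventually positive, so $\Psi(k)\sim\Lambda/k$. By Theorems 1 and 2, $k^*/N\to1/2$ and the duopolies in (ii) are eventually unstable.

From now on, let $0<\rho<1$.

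*Step 2: The limit of $\Psi$.* For $\kappa\in(1/2,1)$ and $p\in(0,1)$, define $q\in(0,p)$ and $\varrho$ by
$$(1-\kappa)J(q)=\kappa J(p),\qquad\varrho(\kappa,p)=\kappa p+(1-\kappa)q. \tag{14}$$
Here $\partial_pq>0$ and $\partial_\kappa q<0$. As $p$ increases, $\varrho$ increases from $0$ to $1$. Let $p(\kappa,\rho)$ be its inverse.

By Laplace's method in (1), $h(m,a)/m\to J(x)$ when $m\to\infty$ and $a/m\to x\in(0,1)$. So if $k/N\to\kappa$ and $\psi$ is near $p(\kappa,\rho)$, then
$$\frac{G(k,\psi)}N\to\kappa J(\psi)-(1-\kappa)J\Big(\frac{\rho-\kappa\psi}{1-\kappa}\Big).$$
This limit is strictly decreasing in $\psi$ and vanishes at $p(\kappa,\rho)$. Hence $\Psi(k)\to p(\kappa,\rho)$.

*Step 3: The limit of the peak.* Eliminating $\kappa$ from (14) with $\varrho=\rho$ gives
$$\frac{J(p)}{p-\rho}=\frac{J(q)}{\rho-q}.$$
Conversely, any $q<\rho<p<1$ satisfying this equation arises from $\kappa=(\rho-q)/(p-q)\in(1/2,1)$.

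The left side decreases strictly from $\infty$ to $0$ on $(\rho,1)$. So maximising $p$ amounts to minimising the right side over $q\in(0,\rho)$.

The derivative of the right side has the sign of $\rho-\rho/q-\log q$. This expression increases strictly from $-\infty$ to $J(\rho)>0$. The unique minimiser is therefore $q_*$, and the minimum is $-J'(q_*)=1/q_*-1$.

Thus $\kappa^*(\rho)$ is the unique maximiser of $p(\cdot,\rho)$. By Step 2 and Theorem 1, $k^*/N\to\kappa^*(\rho)$. The same two facts show that $p(\cdot,\rho)$ is nondecreasing to the left of $\kappa^*(\rho)$ and nonincreasing to its right.

*Step 4: Single crossing in the load.* Define
$$d(\kappa,p)=1-\frac{\varrho(\kappa,p)}p=(1-\kappa)\Big(1-\frac qp\Big),\qquad H(x)=\frac{J(x)}{1-x}.$$
Differentiating (14) gives $p\,\partial_pq/q=H(q)/H(p)$. Hence
$$\partial_p\log d=-\frac1{p^2H(p)}\cdot\frac{H(q)-H(p)}{1/q-1/p}.$$
The last factor is a secant slope of the function
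$$w\mapsto H(1/w)=\int_0^1\frac{w}{1-u+uw}\,du-1,$$
whose second derivative is negative. Since $1/q$ increases with $\kappa$, we conclude that
$$\partial_\kappa\partial_p\log d>0. \tag{15}$$

As $p\to0$, we have $q/p\to0$, so $d\to1-\kappa$. As $p\to1$, we have $1-q\sim(1-p)\sqrt{\kappa/(1-\kappa)}$, so $d\sim(1-p)(g(\kappa)-1)$. Therefore, for $\kappa_1<\kappa_2$, the ratio $d(\kappa_2,p)/d(\kappa_1,p)$ increases strictly in $p$,
$$\text{from}\quad\frac{1-\kappa_2}{1-\kappa_1}<1\quad\text{to}\quad\frac{g(\kappa_2)-1}{g(\kappa_1)-1}. \tag{16}$$

The difference $p(\kappa_2,\rho)-p(\kappa_1,\rho)$ has the sign of this ratio minus one, evaluated at $p=p(\kappa_1,\rho)$. That point increases from $0$ to $1$ with $\rho$.

So if $g(\kappa_2)>g(\kappa_1)$, the difference changes sign exactly once, from negative to positive, at some $\rho_c<1$. Otherwise it is negative throughout $(0,1)$, and we set $\rho_c=1$. Together with Steps 1 and 2 and Theorem 2, this proves (ii).

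*Step 5: The shape of $\kappa^*$.* The derivative $\partial_\kappa p(\kappa,\rho)$ has the sign of $\partial_\kappa\log d$, and it vanishes at $\kappa=\kappa^*(\rho)$. By (15), it is positive at the same $\kappa$ for every $\rho'\in(\rho,1)$. Step 3 then gives $\kappa^*(\rho')>\kappa^*(\rho)$.

By (16), for any $\kappa_1<\kappa_2$ we have $p(\kappa_1,\rho)>p(\kappa_2,\rho)$ when $\rho$ is small. Hence $\kappa^*(0+)=1/2$.

The function $g$ has the unique maximiser $\kappa_0=(2+\sqrt2)/4$. By (16), for each $\kappa\ne\kappa_0$ we have $p(\kappa_0,\rho)>p(\kappa,\rho)$ when $\rho$ is close to $1$. Hence $\kappa^*(1-)=\kappa_0$. $\blacksquare$

**Proof of Theorem 5:** As in [1], we exhibit a terminating sequence of moves that has positive probability. Ours is available however the payoffs are reassigned.

From an unstable grand coalition, any blocking split produces a duopoly. If there are three or more coalitions, the merger of all but one of them blocks for every payoff vector, by (E2). So at most one move is needed to reach a duopoly.

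Suppose a duopoly configuration is unstable. By the proof of Theorem 2, it is blocked by some $Q\subsetneq C_1$ with $\Psi(N_Q)>\Psi(k)\ge\Lambda/N$. By (E1), $N_Q>N/2$.

After this split, the merger of $C_1\setminus Q$ and $C_2$ blocks for every payoff vector. These two moves produce a duopoly whose larger coalition is $Q$, which has fewer members than $C_1$. This can happen at most $n-2$ times.

Thus, from any configuration, the prescribed choices stop the process within $M=2n-3$ moves. Each prescribed move has conditional probability at least $2^{-n}$. Applying this to successive blocks of $M$ moves proves the bound. $\blacksquare$

## References

[1] S. Singhal. *Navigating Resource Conflicts: Co-opetition and Fairness.* Ph.D. thesis, IIT Bombay, 2023. arXiv:2311.04603.

[2] S. Singhal, V. Kavitha and J. Nair. Coalition formation in constant sum queueing games. *60th IEEE Conference on Decision and Control*, 3812–3817, 2021. arXiv:2109.12840.

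[3] S. Singhal, V. Kavitha and J. Nair. On the ubiquity of duopolies in constant sum congestion games. arXiv:2304.12902, 2023.

[4] F. Karsten, M. Slikker and G.-J. van Houtum. Resource pooling and cost allocation among independent service providers. *Operations Research* 63, 2015.

[5] D. L. Jagerman. Some properties of the Erlang loss function. *Bell System Technical Journal* 53, 1974.

[6] D. R. Smith and W. Whitt. Resource sharing for efficiency in traffic systems. *Bell System Technical Journal* 60, 1981.

[7] A. Harel. Convexity results for the Erlang delay and loss formulae when the server utilization is held constant. *Operations Research* 59, 1420–1426, 2011.

[8] S. A. Berezner, A. E. Krzesinski and P. G. Taylor. On the inverse of Erlang's function. *Journal of Applied Probability* 35, 1998.

[9] A. Prékopa. On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum (Szeged)* 34, 1973.

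[10] M. Fradelizi, M. Madiman and L. Wang. Optimal concentration of information content for log-concave densities. *High Dimensional Probability VII*, 2016. arXiv:1508.04093.
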